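\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\cfq}{\overline{\mathbb F}_q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\G}{\mathbb G}

\title{Uniform bounds for the number of reducible curves\\ and cycles over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known estimates for the probability that a random space curve over $\fq$ is
reducible involve a factor that is superexponential in the degree. We replace it
by an absolute constant and give an asymptotic formula. The results are uniform
in the field, the degree and the ambient dimension, and extend, with the same
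constants, to cycles of every positive dimension and of codimension at least two.
\end{abstract}

\section{Introduction}

Over a finite field, a polynomial of large degree in several variables is rarely
reducible. Quantitative versions of this principle range from Carlitz \cite{Ca}
to von zur Gathen, Viola and Ziegler \cite{GVZ}. They are informative over every
field, including $\F_2$.

Cesaratto, von zur Gathen and Matera \cite{CGM} took the question from
hypersurfaces to curves of degree $d$ in $\Pp^r$, $r\ge3$, drawn uniformly from
the $\fq$-points of the Chow variety. By Eisenbud and Harris \cite{EH}, plane
curves dominate this variety from the degree $4r-8$ on. The main theorem of
\cite{CGM} says that for $d\ge 4r-7$ the probability of being $\fq$-reducible
lies between
\[
 \frac{1-13q^{2-d}}{2c_{d,r}}\,q^{-(d-2r+3)}
 \qquad\text{and}\qquad c_{d,r}\,q^{-(d-2r+3)},
\]
with an explicit $c_{d,r}>(2ed)^{r(r+1)(d^2+1)}$. A similar estimate, with
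exponent $r-2$, holds for $d=4r-8$. The upper bound is trivial unless $q$ is
superexponential in $d$. For cycles of dimension $k$, the dimension of the Chow
variety was found by Azcue \cite{Az} and Lehmann \cite{Le}, and Moriwaki
\cite{Mo} bounded the number of its $\fq$-points by $q^{C(r,k)d^{k+1}}$.

We show that no dependence on the parameters is needed. By Theorem
\ref{th:main}, there is an absolute constant $C$ such that, for \emph{all} $q$,
$k\ge1$, $r\ge k+2$ and $d\ge2$, a random $k$-cycle of degree $d$ in $\Pp^r$
satisfies
\[
 C^{-1}q^{-\kappa}\le \Pr[\text{the cycle is $\fq$-reducible}]\le Cq^{-\kappa},
\]
where $\kappa$ is the codimension of the reducible cycles in the Chow variety.
The theorem also gives an asymptotic formula, valid as soon as any one of $q,d,r$
is large, with exactly two exceptional triples $(k,r,d)$. For curves with
$d\ge4r-7$ the probability is
\[
 \frac{(1-q^{-r})(1-q^{-r-1})}{(1-q^{-1})(1-q^{-2})}\;q^{-(d-2r+3)}
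 \bigl(1+O(q^{-\lceil\delta d\rceil})\bigr),
\]
where $\delta>0$ and the implied constant are absolute (Corollary
\ref{cor:curves}). Moreover, the threshold $4r-8$ is sharp over every fixed
field: as $r$ grows, the probability tends to $1$ in degree $4r-9$ and to $0$ in
degree $4r-8$. Unlike those of \cite{CGM}, our constants are not made numerical.

The method does not use the degree of the Chow variety. We count directly the
irreducible varieties that do not lie in a $(k+1)$-plane. For fixed parameters
this is done by projecting from points of the variety. When $d+r$ is large, we
show that a variety is almost determined by short power series expansions at a
finite set of points.

Section \ref{sec:not} fixes notation. Section \ref{sec:codim} compares the
dimensions of the relevant families of cycles. Section \ref{sec:twisted}, the
main part, contains the count just described. Section \ref{sec:red} deduces the
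main theorem, and Section \ref{sec:curves} specializes it to curves.

\section{Notions and notations}\label{sec:not}

Throughout, $q$ is a power of a prime $p$, $k\ge1$, $r\ge k+2$, and
\[
 c=r-k,\qquad g=(k+1)c=\dim\G(k,r),
\]
where $\G(k,r)$ is the Grassmannian of $k$-planes in $\Pp^r$. Note that
$g\ge r+1$. Except in Section \ref{sec:fixed}, the constants implied by $O$,
$\ll$, $\gg$ and $\asymp$ are absolute.

A \emph{variety} is an irreducible projective variety over $\cfq$, and an
\emph{$\fq$-variety} is one that is defined over $\fq$. A variety of dimension
$k$ is \emph{planar} if its linear span has dimension $k+1$, and \emph{twisted}
if the span is larger. A \emph{cycle} is an effective $k$-dimensional cycle on
$\Pp^r$ over $\cfq$ that is fixed by Frobenius, that is, an $\fq$-point of the
Chow variety. It is \emph{$\fq$-reducible} if it is a sum of two nonzero such
cycles. Components are taken over $\cfq$ unless stated otherwise.

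We write $M_d$ for the number of cycles of degree $d$, with $M_0=1$, and $R_d$
for the number of $\fq$-reducible ones. We write $T_d$ for the number of twisted
$\fq$-varieties of dimension $k$ and degree $d$ in $\Pp^r$.

\subsection{Degrees and Hilbert functions}

For a variety $X$ with normalization $\widetilde X$, let
$L(X)=H^0(\widetilde X,\mathcal O(1))$, and let $H_X$ be the Hilbert function of
$X$.

\begin{fact}\label{fact}
Let $X$ be a variety of dimension $k$ and degree $d$.
\begin{enumerate}
\item[(1)] The span of $X$ has dimension at most $d+k-1$, and $\dim L(X)\le d+k$.
\item[(2)] $s\binom{t-s+1+k}{k}\le H_X(t)\le d\binom{t+k}{k}$ for
$1\le s\le\min\{d,t\}$.
\item[(3)] If $k$ forms of degree $m$ cut $X$ in exactly $dm^k$ points, then $X$
is smooth at these points, and the dehomogenized forms are local parameters there.
\end{enumerate}
\end{fact}

The first part of (1) is classical, and the second follows by applying it to the
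image of $\widetilde X$ under $L(X)$. In particular $T_2=0$. For (2) see Sombra
\cite{So} and Chardin \cite{Ch}. Item (3) is B\'ezout's theorem with the
criterion for multiplicity one \cite[\S7.2]{Fu}.

\begin{lemma}\label{lem:quadric}
An absolutely irreducible quadric $Y\subset\Pp^{k+2}$ over $\fq$ contains at most
$(d+1)q^{H_Y(\lceil d/2\rceil)}$ $\fq$-varieties of dimension $k$ and degree $d$.
\end{lemma}

\begin{proof}
The quadric is normal, and over $\cfq$ it has an equation
$x_0x_1=\Phi(x_2,\dots,x_{k+2})$ with $\Phi\neq0$. The open set $x_0\ne0$ is an
affine space, so the components of $x_0=0$ generate the class group. Put
$t=\lceil d/2\rceil$.

If $\Phi$ is irreducible or a square, there is at most one class of degree $d$.
After adding at most one $k$-plane it becomes the class of $\mathcal O(t)$.

Otherwise $Y$ is $\Pp^1\times\Pp^1$ or a cone over it. Its effective divisors of
degree $d$ are given by polynomials of bidegree $(\alpha,\beta)$,
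$\alpha+\beta=d$, in two variables of bidegree $(1,0)$, two of bidegree $(0,1)$
and $k-1$ of bidegree $(1,1)$. Since $(\alpha-j+1)(\beta-j+1)\le(t-j+1)^2$ for
$j\le\min\{\alpha,\beta\}$, these polynomials form a space of dimension at most
$H_Y(t)$.

Finally, the effective $\fq$-divisors in one geometric class, if there are any,
are the $\fq$-points of its complete linear system.
\end{proof}

\subsection{Sums of $k$-planes and hypersurfaces}

A Grassmannian of dimension $N$ has between $q^N$ and $4q^N$ rational points. Let
$G=\#\G(k,r)(\fq)$. Let $S_d$ be the number of cycles of degree $d$ all of whose
components are $k$-planes, and $\pi_d$ the number of $\fq$-irreducible ones among
them. Thus $\pi_d$ counts the closed points of degree $d$ of $\G(k,r)$, and
\begin{equation}\label{eq:zeta}
 \sum_{d\ge0}S_dz^d=\prod_{i=0}^g(1-q^{g-i}z)^{-\beta_i}
\end{equation}
is its zeta function, where $\beta_i$ is the number of Schubert cells of
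codimension $i$.

We have $\beta_0=1$, and $\beta_i$ is at most the number of partitions of $i$,
which is $e^{O(\sqrt i)}$. Hence $\prod_{i\ge1}(1-q^{-i})^{-\beta_i}\ll1$. Also
$d\pi_d\le\sum_i\beta_iq^{d(g-i)}\le S_d$. Therefore
\begin{equation}\label{eq:S}
 q^{dg}\le S_d\ll q^{dg},\qquad \pi_d\le S_d/d .
\end{equation}
This holds for $r=k+1$ as well. Similarly, $\Pp^n$ has at most
$\binom{N+n}{n}q^{nN}\le q^{2nN}$ Frobenius-stable sets of $N$ points.

For $d\ge2$ we put
\[
 P_d=\#\G(k+1,r)(\fq)\cdot\frac{q^{\binom{d+k+1}{k+1}}-1}{q-1},\qquad
 h_d=\binom{d+k+1}{k+1}-1+(k+2)(c-1),
\]
and we let $P_1=0$. For $d\ge2$, the number $P_d\asymp q^{h_d}$ counts the pairs
formed by a $(k+1)$-plane and an effective divisor of degree $d$ in it, both over
$\fq$.

\section{The codimension of the variety of reducible cycles}\label{sec:codim}

Let $b_0=0$, $b_1=g$, and for $d\ge2$ let
\[
 b_d=\max\{dg,h_d\},\qquad \rho_d=b_{d-1}+g,\qquad \kappa_d=b_d-\rho_d .
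\]
The Chow variety has dimension $b_d$ by \cite[Theorem 1.1]{Le}. Part (1) of the
next lemma then shows that the reducible cycles have dimension $\rho_d$ and
codimension $\kappa_d$. Our proofs use only the numerical definitions.

Put $e_d=b_d-dg$, and $E_d=h_d-dg$ for $d\ge2$. Then $e_0=e_1=0$,
$e_d=\max\{0,E_d\}$ for $d\ge2$, and
\begin{equation}\label{eq:E}
 E_2=\frac{k(k+3-2c)}2,\qquad E_d-E_{d-1}=\binom{d+k}{k}-g\ge d+1-g .
\end{equation}
In particular $(E_d)$ is convex.

\begin{lemma}\label{lem:gap}
\begin{enumerate}
\item[(1)] The sequence $(e_d)_{d\ge0}$ is convex and nondecreasing. Hence
$b_i+b_j\le b_{i+j}$.
\item[(2)] If $2\le j\le d-1$ and $(k,r,d)\ne(1,3,3)$, then $e_d-E_j\gg d+g$.
\item[(3)] If $2\le j\le d-2$ and $(k,r,d)\ne(1,3,4)$, then
$e_{d-1}-E_j-e_{d-j}\gg d+g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $E_2>0$. Then $c<(k+3)/2$ and $k\ge2$, so
$g+E_2=c+k(k+3)/2<(k+1)(k+3)/2\le\frac34\binom{k+3}{3}$. For $d\ge4$ this gives
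\begin{equation}\label{eq:E2}
 E_{d-1}-E_{d-2}-E_2\ge\frac14\binom{d+k-1}{k}\gg d+g .
\end{equation}

(1) Only $e_3\ge2e_2$ needs an argument. It is trivial if $E_2\le0$, and
otherwise follows from \eqref{eq:E2} with $d=4$.

(2) We begin with $j=d-1$. Let
$\gamma=e_d-E_{d-1}=\max\{-E_{d-1},\,E_d-E_{d-1}\}$. Direct substitution yields
\[
 \frac d{k+1}(E_d-E_{d-1})-E_{d-1}=c\bigl(k(d-2)-3\bigr)+k+3 .
\]
If $k(d-2)\ge4$, the right side is at least $ckd/12$, so
$\gamma\ge ck/12\ge g/24$. Together with $\gamma\ge d+1-g$ this gives
$\gamma\gg d+g$. In the five remaining cases $\gamma$ is the maximum of the two
entries below.
\[
\begin{array}{c|ccccc}
(k,d)&(1,3)&(1,4)&(1,5)&(2,3)&(3,3)\\ \hline
-E_{d-1}&c-2&3c-6&5c-11&2c-5&3c-9\\
E_d-E_{d-1}&4-2c&5-2c&6-2c&10-3c&20-4c
\end{array}
\]
It grows linearly in $c$, and is positive for all $c\ge2$ except for $c=2$ in the
first column.

By convexity it remains to treat $j=2$ when $E_2>E_{d-1}$. Then
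$\sum_{i=3}^{d-1}(i+1-g)<0$, so $d<2g$. Also $E_3<E_2$, which excludes
$(k,r)=(1,3)$. Thus $e_d-E_2\ge e_3-E_2\gg g\gg d+g$.

(3) The function $j\mapsto E_j+e_{d-j}$ is convex, so it is at most
$\max\{E_2,E_{d-2},E_2+E_{d-2}\}$ on $[2,d-2]$. Apply (2) in degree $d-1$, and
also \eqref{eq:E2} if $E_2>0$.
\end{proof}

\section{The number of twisted varieties}\label{sec:twisted}

In this section $d\ge3$. We prove three bounds on $T_d$, which together cover all
parameters.

\subsection{A bound for fixed parameters}\label{sec:fixed}

Here implied constants may depend on $k,r,d$, but not on $q$ or $p$. We call
$X\subset\Pp^n$ \emph{linearly normal} if the linear forms restrict bijectively
onto $L(X)$. The trisecant lemma can fail in characteristic $p$, but it holds for
such varieties. The first half of the following proof is the classical argument;
compare \cite[IV.3.8]{Ha}.

\begin{lemma}\label{lem:trisecant}
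Let $X\subset\Pp^n$ be linearly normal of dimension $k\le n-2$. Then the
projection from a general point of $X$ is birational onto its image.
\end{lemma}

\begin{proof}
A general point $P''\in X$ is not on a general tangent space, so the projection
from $P''$ is generically finite and separable. Suppose that it is not
birational. A general fibre then contains smooth points $P\ne P'$, and their
tangent spaces lie in a common $(k+1)$-plane. Such collinear triples $(P,P',P'')$
depend on $2k$ parameters, and only finitely many share a pair $(P,P')$. Hence a
general secant of $X$ is a trisecant, and any two tangent spaces at smooth points
meet in dimension at least $k-1$. These spaces do not all lie in one
$(k+1)$-plane, so they all contain one $(k-1)$-plane.

Let $x_0,x_1$ be independent linear forms vanishing on this $(k-1)$-plane. Then
$x_1/x_0$ is constant on a general tangent space, so its differential vanishes on
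$X$. Thus $x_1/x_0=f^p$ for a nonconstant rational function $f$. The sections
$x_0f$ and $x_0f^2$ have regular $p$th powers, so they lie in $L(X)$ and are
linear forms. The relation $x_0\cdot x_0f^2=(x_0f)^2$ is a nonzero quadratic form
vanishing on $X$. It vanishes on all trisecants, hence on all secants, so its
polar form vanishes on $X\times X$. As $X$ spans $\Pp^n$, the quadratic form is
zero, a contradiction.
\end{proof}

\begin{proposition}\label{prop:fixed}
For fixed $k,r,d$ we have $T_d\ll\max_{2\le j<d}q^{h_j+(d-j)(r+1)}$.
\end{proposition}

\begin{proof}
We may assume that $q$ is large. Let $U(d,n)$ be the number of linearly normal
$\fq$-varieties of dimension $k$ and degree $d$ in $\Pp^n$. We first show that
\begin{equation}\label{eq:U}
 U(d,n)\ll q^{2n+1}\,U(d-1,n-1)\qquad(k+2\le n\le k+d-1).
\end{equation}
Let $X$ be counted by $U(d,n)$. Call $P\in X$ \emph{good} if it is smooth and the
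projection from $P$ is birational. The varieties $X$, in all characteristics,
belong to a family of finite type over $\mathbb Z$, and goodness is constructible
in families. By Lemma \ref{lem:trisecant}, the points that are not good lie in a
proper closed subset of bounded degree. By the Lang--Weil estimate \cite{LW}, $X$
has $\gg q^k$ good rational points. There are $O(q^n)$ choices for $P$, so it
suffices to show that $P=(0:\dots:0:1)$ is good for $O(q^{n+k+1}U(d-1,n-1))$
varieties $X$.

Let $X'\subset\Pp^{n-1}$ be the projection of such an $X$; it has degree
$d-1\ge2$. Let $Z$ be its normalization, with hyperplane class $H$. The blow-up
of $\widetilde X$ at $P$ maps properly and birationally to $Z$. Thus $L(X')$
consists of the elements of $L(X)$ vanishing at $P$, and $X'$ is linearly normal.
The exceptional divisor gives a prime divisor $\mathcal E\subset Z$ that maps
isomorphically onto a $(k-1)$-plane of $X'$ defined over $\fq$. The last
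coordinate $x_n$ is an element of $H^0(Z,\mathcal O(H+\mathcal E))$ outside
$L(X')$, and $(X',x_n)$ determines $X$.

The $(k-1)$-planes in $X'$ form a closed set of bounded degree and of dimension
at most $1$. Indeed, otherwise those through a general point would fill $X'$,
which would then equal its tangent space. So there are $O(q)$ choices for
$\mathcal E$, and \eqref{eq:U} will follow from
\[
 \dim H^0(Z,\mathcal O(H+\mathcal E))\le n+k .
\]
The map $y\mapsto(y/x_n)|_{\mathcal E}$ has kernel $L(X')$, of dimension $n$. Its
image is a space of rational functions on $\mathcal E\cong\Pp^{k-1}$. Suppose
that the image has dimension greater than $k$. Then $k\ge2$, and a general
$y/x_n$ has degree at least $2$ on a general line $\ell\subset\mathcal E$. Cut
$Z$ with $k-2$ general hyperplanes and normalize. This gives a normal surface on
which $\mathcal E$ restricts to such a line $\ell$, with $H^2=d-1$ and
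$H\cdot\ell=1$. For general $\lambda$, the section $y-\lambda x_n$ defines a
member of $|H+\ell|$ that does not contain $\ell$ and meets it at smooth points
with total multiplicity at least $2$. But the Hodge index theorem, for Mumford's
intersection product on a normal surface \cite[Examples 7.1.16 and 8.3.11]{Fu},
gives $(H+\ell)\cdot\ell\le1+1/(d-1)<2$. This contradiction proves \eqref{eq:U}.

Iterating \eqref{eq:U} down to hypersurfaces of degree $j=d-(n-k-1)$, we obtain
\[
 U(d,n)\,q^{-(n+1)^2}\ll q^{\binom{j+k+1}{k+1}-1-(k+2)^2},\qquad 2\le j<d .
\]
Now let $X\subset\Pp^r$ be a twisted $\fq$-variety with $\dim L(X)=n+1$. Each
$\fq$-basis of $L(X)$, up to scalars, gives a linearly normal $X''\subset\Pp^n$
and a linear map, up to scalars, sending $X''$ birationally onto $X$. This pair
determines $X$ and, through the inverse map, the basis up to scalars. So the
number of such $X$ is
$\ll U(d,n)\,q^{(r+1)(n+1)-(n+1)^2}\ll q^{h_j+(d-j)(r+1)}$.
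\end{proof}

\subsection{Transversal sections over small fields}

From now on constants are absolute again. Over a small field, $X$ may have
neither rational points nor transversal linear sections. The next lemma provides
substitutes.

\begin{lemma}\label{lem:sections}
Let $X\subset\Pp^n$ be an $\fq$-variety of dimension $k$ and degree $d$.
\begin{enumerate}
\item[(1)] If $q^m>2kd^2$, some linear space of codimension $k$ over $\F_{q^m}$
meets $X$ in exactly $d$ points.
\item[(2)] Let $W\not\supset X$ be a hypersurface of degree at most $D$, and
suppose that $2^{m/2}>m^{k+1}kd(2d+D+1)$. Then there are linear forms over
$\F_{q^m}$ whose norms $F_1,\dots,F_k$ to $\fq$ cut $X$ in exactly $dm^k$ points,
none of them on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose linear forms $l_1,\dots,l_k$ over $\F_{q^m}$ uniformly and independently.
A nonzero polynomial of degree $\Delta$ in their coefficients vanishes with
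probability at most $\Delta q^{-m}$.

(1) Evaluate the Chow form of $X$ at $(\xi\lambda+\xi'\lambda',l_1,\dots,l_k)$,
where $\lambda,\lambda'$ are fixed general linear forms over $\cfq$. The
discriminant of this binary form in $\xi,\xi'$ has degree at most $2kd^2$ in the
$l_i$, and it is a nonzero polynomial by Bertini's theorem. Where it does not
vanish, the section consists of exactly $d$ points.

(2) By the Chow form of $X\cap W$, the section meets $W$ with probability at most
$kdDq^{-m}$. Write $l^{(j)}$ for the conjugate of $l$ under the $q^j$th power map.
For $J\in(\mathbb Z/m)^k$, let $\Gamma_J$ be the section of $X$ by
$l_1^{(j_1)},\dots,l_k^{(j_k)}$. Outside an event of probability at most
$m^kkd(2d+D)q^{-m}$, every $\Gamma_J$ consists of $d$ points off $W$.

Suppose that this holds and that two of the $\Gamma_J$ meet. Then there are $J$,
$i$ and $1\le j\le m/2$ such that $l=l_i^{(j_i)}$ and $l^{(j)}$ have a common zero
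on the curve $C$ cut from $X$ by the other $k-1$ forms defining $\Gamma_J$. This
possibly reducible curve has degree at most $d$ and is independent of $l$. By its
Chow form, the condition on $l$ is a polynomial equation of degree at most
$d(1+q^j)$.

The equation is nontrivial. It says that $l$ vanishes at a point of $C$ and at
its preimage under the $q^j$th power map. These two points are distinct with
finitely many exceptions, so such $l$ have codimension at least $1$. Summing over
$J,i,j$, the total probability of failure is at most
$m^{k+1}kd(2d+D+1)q^{-m/2}<1$.
\end{proof}

\subsection{A bound for small degree}

Put $u=2$ if $d=3$, and $u=\lfloor2d/3\rfloor+1$ if $d\ge4$. Then
$d-u\ge\max\{1,d/6\}$. The following lemma is in the spirit of Diaz's bound
\cite{Di} on the intersection of two space curves. Allowing several curves lowers
the length required.

\begin{lemma}\label{lem:rigid}
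A finite subscheme of $\Pp^3$ of length $ud$ lies on at most $d$ twisted curves of
degree $d$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_\nu$ be such curves, with $\nu\ge2$. If $d=3$, the three
independent quadrics through $C_1$ restrict to proportional sections on
$C_2\cong\Pp^1$. Then a pencil of irreducible quadrics contains the sextic
$C_1\cup C_2$, which is impossible.

Let $d\ge4$ and $t=u-1\ge\lceil d/2\rceil$. By B\'ezout's theorem, a form of
degree at most $t$ that vanishes on $C_1$ vanishes on every $C_i$.

Suppose that $C_1$ lies on no quadric. Since $t+1>2d/3$, the forms of degree $t$
vanishing on $C_1$ make up a space of dimension at least
$\binom{t+3}3-td-1>\binom t3$. Their greatest common divisor therefore has degree
at most $2$, and does not vanish on $C_1$. Dividing by it, we find two coprime
forms of degree at most $t$ vanishing on $C_1$. Hence $\nu d\le t^2<d^2$.

If $C_1$ lies on a quadric, so do all the $C_i$. On a cone, $C_1$ plus at most one
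line is cut out by a form of degree $\lceil d/2\rceil$, which contradicts
$\nu\ge2$. On a smooth quadric, among any three of the curves there are two, of
types $(\alpha,\beta)$ and $(\alpha',\beta')$, with
$(\alpha-\beta)(\alpha'-\beta')\ge0$. Their intersection number would be
$\alpha\beta'+\alpha'\beta\le d^2/2<ud$. So $\nu\le2$.
\end{proof}

\begin{proposition}\label{prop:small}
For all parameters,
\[
 \log_qT_d\le(d+k)c+O\left(d^2\log(dk)\binom{u-1+k}{k}\right).
\]
\end{proposition}

\begin{proof}
The span of a twisted $X$ has dimension $n$ with $k+2\le n<k+d$, so there are at
most $4dq^{(d+k)c}$ possible spans. Fix one, say $\Pp^n$. Let
$m=\lceil\log_2(3kd^2)\rceil$ and $Q=q^m$. We attach three data to $X$.
\begin{itemize}
\item A linear space $\Lambda\subset\Pp^n$ over $\F_Q$ as in Lemma
\ref{lem:sections}(1). There are at most $4Q^{kd}$ choices.
\item The set $\Gamma=X\cap\Lambda$. As $\dim\Lambda<d$, there are at most
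$Q^{2d^2}$ choices.
\item The expansion of $X$ along $\Gamma$ below order $u$. At each closed point of
$\Gamma$, extend dehomogenized equations $f_1,\dots,f_k$ of $\Lambda$ to local
coordinates $(f,y)$ of $\Pp^n$, independently of $X$. Then $X$ is a graph
$y=\phi(f)$ of $n-k$ power series over the residue field, and we record their
terms of degree less than $u$. There are at most $Q^{d^2\binom{u-1+k}{k}}$ choices.
\end{itemize}
Since $\binom{u-1+k}{k}>k$, it suffices to show that at most $d$ varieties
$X_1,\dots,X_\nu$ spanning $\Pp^n$ share these data.

Let $\Lambda'\supset\Lambda$ be a general linear space of codimension $k-1$ over
$\cfq$, and let $C_i=X_i\cap\Lambda'$. This is a general fibre of the map to
$\Pp^{k-1}$ from the blow-up of $X_i$ along $\Gamma$. An exceptional divisor gives
a smooth rational point on the generic fibre, which is therefore geometrically
integral. So the $C_i$ are integral curves of degree $d$. They are distinct,
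because $\dim(X_i\cap X_j)<k$ for $i\neq j$.

Moreover, $C_i$ spans $\Lambda'$. Pass from $X_i$ to $C_i$ by successive
hyperplane sections. Each section $V$ is smooth at $\Gamma$, and all its components
contain $C_i$, so it is irreducible and generically reduced. If a linear form
$\lambda$ vanishes on the next section $V\cap\{l=0\}$, then $\lambda/l$ has no
pole on the normalization of $V$ and is constant. Thus every section spans its
ambient linear space.

The $C_i$ agree to order $u$ at the $d$ points of $\Gamma$, so they share a
subscheme of length $ud$. A general projection to $\Pp^3$ embeds this subscheme
and maps the $C_i$ to distinct twisted curves of degree $d$. Lemma \ref{lem:rigid}
gives $\nu\le d$.
\end{proof}

\subsection{A bound for large degree}

In this subsection $k\le d^{1/10}$ and $d\to\infty$. All $o(\cdot)$ terms are
uniform in the other parameters. Put $B=d^{k+1}/(k+1)!$, so that
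$d^2/2\le B\le h_{d-1}\le\rho_d$. We use repeatedly that
\begin{equation}\label{eq:B}
 d\,(\lambda d)^k/k!=(k+1)\lambda^kB\le2\lambda B\qquad(0\le\lambda\le1/2).
\end{equation}
The next proof adapts two devices from transcendence theory: successive
interpolation as in Chardin and Philippon \cite{CP}, and an auxiliary polynomial
with a weighted order of vanishing.

\begin{lemma}\label{lem:large}
Fix $s\ge3$, and let $k+2\le n\le d^{1/8}$. At most $q^{(2/s+o(1))B}$
$\fq$-varieties $X\subset\Pp^n$ of dimension $k$ and degree $d$ lie on no
$\fq$-variety of dimension $k+1$ and degree less than $s$.
\end{lemma}

\begin{proof}
\emph{Step 1: a set $Y\supset X$ of dimension $k+1$.} Let
$t_0=\lceil(k+2)\sqrt d\,\rceil$ and $N=d\binom{t_0+k}{k}$. By Fact \ref{fact}(2),
an $\fq$-irreducible closed set $Y$ of dimension at least $k+2$ satisfies
$H_Y(t_0)\ge\binom{t_0+k+2}{k+2}>N\ge H_X(t_0)$. For each such $Y$, fix an
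$(N+1)$-dimensional $\fq$-space of forms of degree $t_0$ with no nonzero element
vanishing on $Y$. If $X\subset Y$, some nonzero element vanishes on $X$. We then
replace $Y$ by an $\fq$-irreducible component, containing $X$, of the zero set of
this element on $Y$.

Starting from $\Pp^n$, we reach some $Y\supset X$ of dimension $k+1$ and degree at
most $t_0^n$. There are at most $(q^{N+1}t_0^n)^n=q^{o(B)}$ outcomes, since
$N\ll d^{-2/5}B$ by \eqref{eq:B}. Fix one.

At its smooth points, $Y$ is cut out scheme-theoretically by cones of degree
$\deg Y$. So its singular locus is cut out on $Y$ by Jacobian minors of degree at
most $D=nt_0^n$, and it contains at most $D^2=q^{o(B)}$ of the $X$. We discard
these. If $Y$ is reducible over $\cfq$, this disposes of all $X$, because each $X$
lies on all the conjugate components. We may thus assume that $Y$ is an
$\fq$-variety, of degree at least $s$.

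\emph{Step 2: the data attached to $X$.} Let $m=\lceil d^{1/5}\rceil$ and
$w=\lfloor d/(sm)\rfloor+1$. Take for $W$ a Jacobian minor that does not vanish on
$X$. Since $\log(m^{k+1}D)\ll d^{1/8}\log d$, Lemma \ref{lem:sections}(2) applies.
It gives forms $F_1,\dots,F_k$ cutting $X$ in a set $\Gamma$ of $dm^k$ points, at
which both $X$ and $Y$ are smooth. There are at most $q^{mk(n+1)+2ndm^k}$ choices
for $(F,\Gamma)$. This is $q^{o(B)}$, because
$dm^k\le d(km)^k/k!\ll d^{-7/10}B$.

At each closed point of $\Gamma$, extend dehomogenizations $f_1,\dots,f_k$ of the
$F_i$ to local coordinates $(f,y)$ on $Y$, independently of $X$. Then $X$ is the
graph of a single power series $y=\phi(f)$, and we record its terms of degree less
than $w$. By \eqref{eq:B}, the logarithm to base $q$ of the number of records is
at most
\[
 dm^k\binom{w-1+k}{k}\le\frac{d\,(d/s+km)^k}{k!}\le\Bigl(\frac2s+o(1)\Bigr)B .
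\]

\emph{Step 3: few varieties share their data.} Suppose that $X_1,\dots,X_\nu$ do.
At each point of $\Gamma$, change $y$ so that $X_1$ is given by $y=0$. Then $y$
vanishes to order at least $w$ on every $X_i$. Let $v=d^4$ and $t=mv$. We seek a
form $\Phi$ of degree $t$ over $\cfq$, not vanishing on $Y$, whose expansions at
the points of $\Gamma$ contain no monomial $f^\alpha y^\beta$ with
$|\alpha|+w\beta\le v$. Comparing lattice points with the volume of a simplex, we
see that the number of linear conditions is at most
\[
 dm^k\,\frac{(v+k+w)^{k+1}}{w\,(k+1)!}
 =\frac d{wm}\cdot\frac{(t+(k+w)m)^{k+1}}{(k+1)!}
 <s\,\frac{(t-s)^{k+1}}{(k+1)!}\le H_Y(t).
\]
The strict inequality holds for large $d$, since $swm\ge d+1$, $(k+w)m+s\le d$ and
$(1+d/(t-s))^{k+1}<1+1/d$. So $\Phi$ exists, and on each $X_i$ it has order
greater than $v$ at every point of $\Gamma$.

Suppose that $\Phi$ does not vanish on $X_i$. The $F_j$ have only finitely many
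common zeros on $X_i$, so $k-1$ general linear combinations of them cut
$X_i\cap\{\Phi=0\}$ in a finite set. B\'ezout's theorem gives $dtm^{k-1}>dm^kv$,
which is false. Thus all $X_i$ are components of $Y\cap\{\Phi=0\}$, and
$\nu\le tD=q^{o(B)}$.
\end{proof}

\begin{proposition}\label{prop:large}
For $k\le d^{1/10}$ and every $r\ge k+2$, we have $T_d\le q^{(2/3+o(1))\rho_d}$.
\end{proposition}

\begin{proof}
First consider the $X$ whose span has dimension $n\le d^{1/8}$. For each $n$ there
are at most $4q^{(n+1)c}=q^{o(dg)}$ spans. In a given span, Lemma \ref{lem:large}
with $s=3$ counts all $X$, except those on a quadric when $n=k+2$. There are
$q^{O(k^2)}$ quadrics $Y$. For these we use Lemma \ref{lem:quadric}, with
\[
 H_Y(\lceil d/2\rceil)\le2\,(d/2+k+2)^{k+1}/(k+1)!\le(1/2+o(1))B .
\]
Since $\rho_d\ge\max\{B,dg\}$, these $X$ obey the stated bound.

Now let the span have dimension greater than $d^{1/8}$. We construct a projection
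over $\fq$. A linear section of $X$ has at most $d$ components, and a random
linear form over $\fq$ vanishes on a given one with probability at most $1/2$. So
$\lfloor\log_2d\rfloor+1$ suitable forms lower its dimension. After $k+1$ rounds
we have forms without a common zero on $X$. They define a finite map, of degree at
most $d$ onto its image.

Adding at most $\log_2d$ coordinates makes this map birational, since each proper
enlargement of the function field at least halves the degree. Adding at most
$k+13$ more, and then discarding dependent forms, we obtain a finite birational
map from $X$ onto a variety $X'$ of degree $d$ spanning $\Pp^n$, where
$k+12\le n\le d^{1/8}$.

By Fact \ref{fact}(1), every variety of dimension $k+1$ containing $X'$ has degree
at least $12$. By Lemma \ref{lem:large}, there are at most $q^{(1/6+o(1))B}$
choices for $X'$. The variety $X$ is the image of the normalization of $X'$ under
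$r+1$ elements of $L(X')$ defined over $\fq$. This leaves at most
$q^{(d+k)(r+1)}$ choices, and
\[
 (d+k)(r+1)=(d+k)c+(d+k)(k+1)\le(1/2+o(1))\,dg+o(B).
\]
As $1/6+1/2=2/3$, the proposition follows.
\end{proof}

\subsection{A bound for all parameters}

\begin{theorem}\label{th:twisted}
As $d+r\to\infty$ we have $T_d\le q^{(2/3+o(1))\rho_d}$, uniformly in $k$ and $q$.
For all parameters,
\[
 T_d\ll q^{\tau_d},\qquad\text{where}\quad
 \tau_d=\max\Bigl\{\lfloor3\rho_d/4\rfloor,\ dg+\max_{2\le i<d}E_i\Bigr\}\le\rho_d .
\]
\end{theorem}

\begin{proof}
A sequence of parameters with $d+r\to\infty$ has a subsequence of one of three
kinds.

If $d\to\infty$ and $k\le d^{1/10}$, we apply Proposition \ref{prop:large}. In the
other two cases we apply Proposition \ref{prop:small}. Its main term satisfies
$(d+k)c\le\frac23dg\le\frac23\rho_d$, since $d\ge3$. If $d$ and $k$ are bounded,
its error term is $O(1)=o(\rho_d)$.

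Finally, let $k\to\infty$ and $d\le k^{10}$. We have
\[
 \rho_d\ge\binom{d-1+k}{k}\ge(1+k/d)^{d-u}\binom{u-1+k}{k}.
\]
The factor $(1+k/d)^{d-u}$ is at least $k/150$ if $d<150$, and at least
$(1+k/d)^{d/6}\ge(k/150)^{25}$ otherwise. In both cases it grows faster than
$d^2\log(dk)$, so the error term is again $o(\rho_d)$.

This proves the first assertion, which implies the second for all but finitely
many triples $(k,r,d)$. For those we use Proposition \ref{prop:fixed} and
$r+1\le g$.
\end{proof}

The constant $2/3$ is optimal: $\Pp^r$ contains $\gg q^{4r}$ twisted cubics, and
$\rho_3=6(r-1)$ for $k=1$.

\section{The number of $\fq$-reducible cycles}\label{sec:red}

\begin{theorem}\label{th:main}
The following holds, with absolute implied constants and an absolute $\delta>0$,
for every prime power $q$ and all $k\ge1$, $r\ge k+2$ and $d\ge2$.
\begin{enumerate}
\item[(1)] We have $M_d\asymp q^{b_d}$ and $R_d\asymp q^{\rho_d}$. Thus a random
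cycle is $\fq$-reducible with probability $\asymp q^{-\kappa_d}$. The probability
that it is not an absolutely irreducible hypersurface of a $(k+1)$-plane is also
$\asymp q^{-\kappa_d}$.
\item[(2)] Let $\varepsilon=q^{-\lceil\delta(d+g)\rceil}$. Unless $(k,r,d)$ is
$(1,3,3)$ or $(1,3,4)$,
\[
 M_d=(S_d+P_d)\bigl(1+O(\varepsilon)\bigr),\qquad
 R_d=(S_d-\pi_d+GP_{d-1})\bigl(1+O(\varepsilon)\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $j\ge2$, let $A_j=A_j(q)$ be the number of $\fq$-varieties of dimension $k$
and degree $j$ in $\Pp^r$, and put $A_1=0$. Let $a_2=h_2$ and
$a_j=\max\{h_j,\tau_j\}$ for $j\ge3$. By Theorem \ref{th:twisted},
$A_j\le P_j+T_j\ll q^{a_j}$, and $a_j\le b_j$.

\emph{The exponents.} For $3\le j\le d$, Lemma \ref{lem:gap}(1) gives
$\rho_j+b_{d-j}\le\rho_d$. Hence
\[
 \tfrac34\rho_j+b_{d-j}\le\rho_d-\tfrac14(\rho_d-b_{d-3})\le\rho_d-\tfrac14(g+d/2),
\]
where we used $b_{d-1}-b_{d-3}\ge b_{d-1}/(d-1)\ge d/2$. Also
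$jg+E_i+b_{d-j}\le dg+E_i+e_{d-i}$ for $2\le i\le j$. Together with Lemma
\ref{lem:gap}(2) and (3), these inequalities give an absolute
$\delta_0\in(0,1/8]$ such that the integer $\eta=\lceil\delta_0(d+g)\rceil$
satisfies
\begin{align}
 \max\{\tau_d,\ a_{d-1}+g\}&\le b_d-\eta
   &&\text{if } d\ge3,\ (k,r,d)\ne(1,3,3),\label{eq:gap1}\\
 a_j+b_{d-j}&\le\rho_d-\eta
   &&\text{if } 2\le j\le d-2,\ (k,r,d)\ne(1,3,4).\label{eq:gap2}
\end{align}
In the excluded cases they hold with $0$ in place of $\eta$.

\emph{Upper bounds.} Let $N_d$ be the number of cycles of degree $d$ having a
component of degree between $2$ and $d-2$. Any other cycle is a sum of $k$-planes,
a variety, or the sum of a $k$-plane and a variety of degree $d-1\ge2$. Therefore
\begin{equation}\label{eq:decomp}
 M_d=S_d+A_d+GA_{d-1}+N_d,\qquad R_d=S_d-\pi_d+GA_{d-1}+O(N_d).
\end{equation}
Let $\mu=\max_{i<d}M_iq^{-b_i}$. A component with field of definition $\F_{q^m}$
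occurs together with its $m$ conjugates. Since $ma_j+b_{d-jm}\le a_j+b_{d-j}$, we
get from \eqref{eq:gap2} that
\begin{equation}\label{eq:N}
 N_d\le\sum_{j=2}^{d-2}\ \sum_{1\le m\le d/j}A_j(q^m)M_{d-jm}
 \ll\mu\,d^2q^{\rho_d-\eta},
\end{equation}
again with $0$ in place of $\eta$ for $(1,3,4)$. By \eqref{eq:S} and
\eqref{eq:decomp}, $M_dq^{-b_d}\le C_1(1+d^22^{-\delta_0d}\mu)$ with an absolute
$C_1$. The coefficient of $\mu$ is bounded, and it is at most $1/2$ once $d$
exceeds an absolute constant. Induction on $d$ gives $M_d\ll q^{b_d}$, so that
$\mu\ll1$. The number of cycles that are not planar varieties is then
\[
 S_d+T_d+GA_{d-1}+N_d\ll q^{\rho_d},
\]
and it is at least $R_d$. This proves the upper bounds in (1).

\emph{The asymptotic formula.} Put
$\varepsilon_d=q^{-\lceil\delta_0(d+g)/2\rceil}$, so that
$d^2q^{-\eta}\ll\varepsilon_d$. A pair counted by $P_d$ is determined by its cycle
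if that cycle has a nonlinear component. By \eqref{eq:S} for $\Pp^{k+1}$, the
other pairs number $\ll q^{(k+2)(c-1)+d(k+1)}$. This exponent is less than $dg$ by
\[
 (c-1)\bigl((d-1)(k+1)-1\bigr)\ge dg/8\ge(d+g)/8 .
\]
Hence $|A_d-P_d|\ll T_d+GA_{d-1}+N_d+q^{dg-\eta}$. By \eqref{eq:gap1} and
\eqref{eq:N},
\begin{equation}\label{eq:A}
 A_d=P_d+O(\varepsilon_dq^{b_d})\qquad\text{for }(k,r,d)\ne(1,3,3).
\end{equation}
For $(1,3,4)$ we have used here that $\rho_4=16=b_4-1$.

Insert \eqref{eq:gap1}, \eqref{eq:N} and \eqref{eq:A}, the last in degrees $d$ and
$d-1$, into \eqref{eq:decomp}. With $\delta=\delta_0/4$, and outside the two
exceptional cases, we obtain
\[
 M_d=S_d+P_d+O(\varepsilon q^{b_d}),\qquad
 R_d=S_d-\pi_d+GP_{d-1}+O(\varepsilon q^{\rho_d}).
\]
By \eqref{eq:S}, the main terms are at least $q^{b_d}$ and $q^{\rho_d}/2$. This
proves (2).

\emph{Lower bounds.} We have $M_d\ge S_d\ge q^{dg}$. The pairs counted by $P_d$
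whose divisor is not a multiple of a $k$-plane give at least $q^{h_d}$ distinct
cycles. So $M_d\ge q^{b_d}$. Adding a $k$-plane to a cycle of degree $d-1$ shows
that $R_d\ge GM_{d-1}/d\ge q^{\rho_d}/d$. This suffices for bounded $d$. When $d$
exceeds an absolute constant, (2) gives $R_d\ge q^{\rho_d}/4$.
\end{proof}

Both exceptions in (2) are necessary. In $\Pp^3$, the sums of a smooth conic and
$d-2$ lines number $\asymp q^{4d}$. They are not counted by $S_3+P_3$ or by
$S_4-\pi_4+GP_3$, although $b_3=12$ and $\rho_4=16$.

\section{The probability that a space curve is reducible}\label{sec:curves}

For $k=1$, the codimension $\kappa_d$ equals $0$ for $d<4r-8$, equals $r-2$ for
$d=4r-8$, and equals $d-2r+3$ for larger $d$. So Theorem \ref{th:main}(1) replaces
$c_{d,r}$ by an absolute constant in the whole range of \cite{CGM}. Part (2)
identifies the leading coefficients. Let
\[
 \theta_q=\prod_{i\ge1}(1-q^{-i})^{-\lfloor i/2\rfloor-1}.
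\]

\begin{corollary}\label{cor:curves}
Let $k=1$. The following holds for all $q$, with absolute implied constants and an
absolute $\delta>0$.
\begin{enumerate}
\item[(1)] If $r\ge3$ and $d\ge4r-7$, then
\[
 \frac{R_d}{M_d}=\frac{(1-q^{-r})(1-q^{-r-1})}{(1-q^{-1})(1-q^{-2})}\,
 q^{-(d-2r+3)}\bigl(1+O(q^{-\lceil\delta d\rceil})\bigr).
\]
\item[(2)] If $r\ge4$ and $d=4r-8$, then
\[
 \frac{R_d}{M_d}=\Bigl(\theta_q-\frac1d\Bigr)(1-q^{-1})^2(1-q^{-2})(1-q^{-3})\,
 q^{-(r-2)}\bigl(1+O(q^{-\lceil\delta r\rceil})\bigr).
\]
\item[(3)] If $r\ge4$ and $2\le d<4r-8$, then
\[
 \frac{R_d}{M_d}=1-\frac{\pi_d}{S_d}+O(q^{-\lceil\delta r\rceil}),
 \qquad\text{where } \frac{\pi_d}{S_d}\le\frac1d .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{th:main}, $R_d/M_d$ equals $(S_d-\pi_d+GP_{d-1})/(S_d+P_d)$ up to
a factor $1+O(\varepsilon)$. We have $P_d/S_d\asymp q^{E_d}$, and
$GP_{d-1}/S_d\asymp q^{E_{d-1}}$ for $d\ge3$. One computes $E_2=E_{4r-9}=3-r$ and
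$E_{4r-8}=r-2$. By \eqref{eq:E}, it follows that $E_j\le3-r$ for $2\le j\le4r-9$,
and $E_j\ge j/4$ for $j\ge4r-8$. Up to the stated errors, the quotient is
therefore $GP_{d-1}/P_d$ in (1), $(S_d-\pi_d)/P_d$ in (2), and $(S_d-\pi_d)/S_d$
in (3). This proves (3).

For (1), use $G=(q^{r+1}-1)(q^r-1)/((q^2-1)(q-1))$ and
$P_{d-1}/P_d=q^{-d-1}(1+O(q^{-d}))$.

For (2), we have $\pi_dq^{-dg}=1/d+O(q^{-d})$ and
\[
 P_d=\frac{q^{dg+r-2}\,(1+O(q^{1-r}))}{(1-q^{-1})^2(1-q^{-2})(1-q^{-3})}.
\]
In \eqref{eq:zeta}, $\beta_i\le\lfloor i/2\rfloor+1$ with equality for $i<r$. As a
power series in $q^{-1}$, the quantity $S_dq^{-dg}$ is thus dominated
coefficientwise by $\theta_q$, and agrees with it below order $r$. The series
$\theta_q$ has radius of convergence $1$. Hence
$\theta_q-S_dq^{-dg}\ll(3/(2q))^r\ll q^{-\lceil r/5\rceil}$, which completes the
proof.
\end{proof}

\noindent\textbf{Open question.} What are the best numerical values of the
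absolute constants in Theorem \ref{th:main}(1)?

\end{document}
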